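# Single Sample Prophet Inequalities for Subadditive Buyers: Proportional Bids and the Need to Read Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prophet inequalities from samples when the items for sale are distinct. Buyers with independent subadditive valuations arrive one at a time. The seller does not know their distributions, but holds one sample from each.

Chawla and Dang recently obtained $\frac1{120}$ of the optimal welfare in this model, and $\frac1{30}$ with three samples. We raise these ratios to $\frac1{18}-\epsilon$ and $\frac16-\epsilon$ for every fixed arrival order, which the seller need not know. The second matches, up to $\epsilon$, the ratio that Correa and Cristi obtained with full knowledge of the distributions. If the order is chosen by an adversary who sees all values and coins, we obtain $\frac1{36}-\epsilon$ and $\frac1{12}-\epsilon$.

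The known efficient constant-competitive algorithms round tentative bundles without consulting the valuations. We show that this approach fails with any fixed number of samples: it cannot guarantee more than the trivial ratio $\frac1n$ for $n$ buyers. A rounding scheme that reads the valuations obtains $\frac14-\epsilon$ from one sample.

## 1 Introduction and motivation

A seller who must accept or reject buyers as they arrive can get by with very little prior information. With one item, posting the largest of one sample per buyer secures half of the expected optimum [RWW20]. This is as much as full knowledge of the distributions can guarantee. Nuti and Westbrook [NW24] extended the result to identical items. They also showed that, when the supply is large, having only one sample affects only the lower-order term of the best static price.

When the items differ, buyers have valuations over bundles. The standard way to exclude complementarities is to assume that the valuations are *subadditive*. For known distributions, Correa and Cristi [CC23] proved the first constant ratio, $\frac16$. MacRury et al. [MNP+26] made it efficient, and Kroll et al. [KMRS26] improved it to $\frac14$. The ratio $\frac12$, which static prices achieve for XOS valuations [FGL15], is impossible here [CZ26, KMRS26].

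The efficient algorithms can work from polynomially many samples. Chawla and Dang [CD26b] showed that one sample already gives a constant, namely $\frac1{120}$. This is thirty times smaller than the best ratio for known distributions, which leads to our question:

> *How much does a seller facing subadditive buyers lose by having one sample, or a few, and how must those samples be used?*

### 1.1 Our results

There are $m$ items and $n$ buyers. A *valuation* is a monotone function $v:2^{[m]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$ and $v(S\cup T)\le v(S)+v(T)$.

Buyer $t$ has a valuation $X_t\sim\mathcal D_t$, independently of the others. The distributions are unknown and, as in [KMRS26], finitely supported. When $t$ arrives, the seller sees $X_t$ and irrevocably gives her some of the remaining items. We write $\mathrm{OPT}$ for the expected welfare of the best allocation in hindsight. An algorithm is $\alpha$-competitive if its expected welfare is at least $\alpha\,\mathrm{OPT}$.

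Both of our algorithms begin by turning valuations into bids.

> **Algorithm 1: Bidding from samples** (parameters $k$ and $\epsilon$)
>
> 1. *With one sample:* declare each buyer *active* independently with probability $\frac13$. The samples of the inactive buyers form the *bank*, and these buyers receive nothing. A *synthetic market* contains each bank valuation independently with probability $\frac12$.
>
>    *With three samples:* all buyers are active, and two samples of each go into the bank. A synthetic market picks one of the two for each buyer, independently and uniformly.
> 2. To *evaluate* a valuation $v$ for an active buyer $t$, draw a fresh synthetic market and put $v$ in position $t$. Let $S$ be the bundle of $t$ in an optimal allocation of this market, under a fixed tie-breaking rule. Draw a bid vector supported on $S$ using Lemma 1.
> 3. Before any arrival, evaluate the remaining sample of each active buyer $t$, obtaining a *sample bid* $b'_t$.
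> 4. When an active buyer $t$ arrives, evaluate $X_t$, obtaining a bundle $S_t$ and a *real bid* $b_t$.

For an inactive buyer, set $S_t=\emptyset$ and $b_t=b'_t=0$. Sections 2 and 3 give two ways to allocate using these bids.

**Theorem 1.** *For every $\epsilon>0$, there is a $(\frac1{18}-\epsilon)$-competitive algorithm using one sample per buyer, and a $(\frac16-\epsilon)$-competitive algorithm using three. The arrival order is fixed but arbitrary, and the algorithms need not know it.*

The guarantees of [CD26b] allow the order to depend on the realized valuations. We improve on them in that model too.

**Theorem 2.** *Suppose the order is chosen by an adversary who sees all samples, valuations and random choices. For every $\epsilon>0$, there is a $(\frac1{36}-\epsilon)$-competitive algorithm using one sample per buyer, and a $(\frac1{12}-\epsilon)$-competitive algorithm using three.*

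Our last result concerns the *rounding problem* that underlies [MNP+26, KMRS26]. Each buyer has an independent random pair $(X_t,S_t)$, consisting of a valuation and a tentative bundle, and

$$\sum_t\Pr(j\in S_t)\le1\qquad\text{for every item } j.$$

A scheme chooses disjoint sets $T_t\subseteq S_t$ online, in a fixed order. It is $\alpha$-competitive if $\mathbb E\sum_tX_t(T_t)\ge\alpha\,\mathbb E\sum_tX_t(S_t)$ on all such inputs.

Call a scheme *blind* if it sees only tentative bundles, both in the samples and online. The schemes of [MNP+26, KMRS26] are blind, and use a number of samples that grows with $m$. Serving one uniformly random buyer is blind and $\frac1n$-competitive.

**Theorem 3.** *Let $\epsilon>0$.*

*(a) For all $n$ and $s$, there is an $m$ for which no blind scheme with $s$ samples per buyer is $(\frac1n+\epsilon)$-competitive.*

*(b) A scheme that sees the valuations can be $(\frac14-\epsilon)$-competitive with one sample per buyer.*

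For static pricing of identical items, comparisons between samples are asymptotically as useful as their exact values [NW24]. Theorem 3 shows that in subadditive rounding, discarding the values destroys the constant guarantee.

We do not determine the optimal ratio, either with one sample or with known distributions. Theorem 1 reduces the gap between the best known guarantees in the two models from a factor of $30$ to about $4.5$. Like the algorithm of [CD26b], ours are not computationally efficient.

### 1.2 Our techniques

Subadditivity is usually exploited through covers. If $k$ identically distributed sets cover a bundle, each retains a $\frac1k$ fraction of its value in expectation [Fei09]. Correa and Cristi [CC23] create such covers with random scores. Chawla and Dang [CD26b] use the minimax theorem and a bidding argument from [FFGL13] to choose scores without knowing the competition. Their bound credits a buyer for her own scores and charges her for competing ones.

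We follow this plan, and our Lemma 3 adapts their argument for controlling competition through a bank. There are two new ingredients.

First, we divide items in proportion to the bids and use covers of any size $k$. Bidding a harmonic combination of $k-1$ copies of the competition produces an exact cover. It also multiplies the buyer's credit by $k-1$ (Lemma 1). Choosing $k$ appropriately makes the credits cancel the charges. Proportional sharing for subadditive bidders was analyzed in a different context in [CST16].

Second, a threshold rule makes a buyer compete with both the real and the sample bid of every other buyer. We give an explicit online rule under which she competes with the equivalent of one bid from each (Lemma 2). The sharpened mirror lemma of [KMRS26] obtains a related saving by another method, using the distributions.

For Theorem 3(a), we hide the distributions in random polynomial curves. A good blind scheme must admit covers by its own runs. We plant an item that is requested throughout all the runs of a cover. A single run cannot detect the part of the planting that concerns the others, so it must allocate this item too often.

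### 1.3 Further related work

Prophet inequalities from samples were introduced in [AKW14]. One sample attains the optimal ratio $\frac12$ for matroids [ABH+26]. For XOS buyers, see [DKL+24, CD26a] for single sample algorithms and [RS26] for truthful mechanisms. The idea of giving up some buyers in order to use their samples for learning appears in [DKL+24].

## 2 Sharing each item in proportion to the bids

In this section we prove Theorem 1.

### 2.1 Preliminaries

For a vector $b$ and a set $S$, write $b(S)=\sum_{j\in S}b_j$. Quotients of vectors are taken coordinatewise, and $0/0=0$.

For $x\in[0,1]^m$, let $\bar v(x)$ be the expected value of a set that contains each item $j$ independently with probability $x_j$. The function $\bar v$ is monotone. If $x^1,\dots,x^k$ are nonnegative vectors whose sum lies in $[0,1]^m$, then

$$\bar v(x^1+\dots+x^k)\le\bar v(x^1)+\dots+\bar v(x^k).\tag{1}$$

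To see this, assign each item independently to at most one index, choosing $i$ with probability $x^i_j$, and apply subadditivity.

We need three lemmas, whose proofs are in the appendix. The first defines the bids.

**Lemma 1.** *Let $v$ be a valuation, $S$ a bundle, $k\ge2$ an integer and $\epsilon>0$. There is a bounded random vector $b\ge0$, supported on $S$, such that for every vector $D\ge0$,*

$$\mathbb E\,\bar v\Big(\frac b{b+D}\Big)\ \ge\ \Big(\frac1k-\epsilon\Big)v(S)+(k-1)\,\mathbb E\,b(S)-D(S).$$

The second concerns a single item. Buyers are numbered in order of arrival.

**Lemma 2.** *Suppose each buyer $t$ has a sample bid $b'_t\ge0$, known from the start, and a real bid $b_t\ge0$, revealed on arrival. There is a deterministic online rule, which needs no knowledge of the future order, that chooses shares $x_t\ge0$ with $\sum_tx_t\le1$ and has the following property.*

*Let $\tilde x_t$ be its choice for $t$ on the input in which $b_u$ and $b'_u$ are exchanged for all $u<t$. Then*

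$$\frac{b_t}{b_t+D_t}\le x_t+\tilde x_t\le1,\qquad\text{where } D_t=\sum_{u<t}\frac{b_u+b'_u}2+\sum_{u>t}b'_u .$$

The third says that the tentative bundles are valuable and do not overlap much, even when the overlap is weighted by bids. Let $\rho=\frac13$ with one sample and $\rho=1$ with three.

**Lemma 3.** *In Algorithm 1, $\mathbb E\sum_tX_t(S_t)\ge\rho\,\mathrm{OPT}$. Moreover, for every buyer $u$ and item $j$,*

$$\sum_{t\ne u}\mathbb E\big[b_{uj}\,\mathbf 1\{j\in S_t\}\big]\le2\,\mathbb E\,b_{uj}.$$

We also use the following symmetry. Each evaluation yields a triple consisting of a valuation, a bundle and a bid. Given the active set and the bank, all these triples are independent, and the two triples of each active buyer are identically distributed. Hence exchanging the real and sample triples of any fixed set of buyers preserves the joint distribution. In particular, Lemma 3 also holds with $b'_u$ in place of $b_u$.

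### 2.2 Proof of Theorem 1

Run Algorithm 1 with $k=3$. Apply Lemma 2 to each item separately, obtaining share vectors $x_t$.

For each item $j$, draw an independent uniform $U_j\in(0,1)$ in advance. Give $j$ to $t$ if

$$\sum_{u<t}x_{uj}<U_j\le\sum_{u\le t}x_{uj}.$$

This is a feasible online allocation, and the expected value of buyer $t$ is $\mathbb E\,\bar X_t(x_t)$.

Exchange the triples of all buyers before $t$. This preserves the distribution, leaves $X_t$ unchanged, and turns $x_t$ into $\tilde x_t$. By (1) and Lemma 2,

$$\mathbb E\,\bar X_t(x_t)=\frac12\,\mathbb E\big[\bar X_t(x_t)+\bar X_t(\tilde x_t)\big]\ge\frac12\,\mathbb E\,\bar X_t\Big(\frac{b_t}{b_t+D_t}\Big).$$

Given $X_t$ and $S_t$, the bid $b_t$ is drawn independently of $D_t$. We can therefore apply Lemma 1 and sum over $t$. The expected welfare is at least

$$\frac12\left[\Big(\frac13-\epsilon\Big)\mathbb E\sum_tX_t(S_t)+2\sum_t\mathbb E\,b_t([m])-\sum_t\mathbb E\,D_t(S_t)\right].\tag{2}$$

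In $D_t$, the two bids of each buyer $u\neq t$ have total weight one. By symmetry and Lemma 3,

$$\sum_t\mathbb E\,D_t(S_t)=\sum_{u}\sum_j\sum_{t\ne u}\mathbb E\big[b_{uj}\mathbf 1\{j\in S_t\}\big]\le2\sum_u\mathbb E\,b_u([m]).$$

So the last two terms in (2) have a nonnegative sum. For $\epsilon\le\frac13$, the first part of Lemma 3 bounds the welfare below by $\frac\rho2(\frac13-\epsilon)\,\mathrm{OPT}$. This gives both claims. ∎

## 3 The largest sample score as a threshold

The rule of Lemma 2 is analyzed for a fixed order. To prove Theorem 2, we replace it with the threshold rule of [RWW20], as in [CD26b].

### 3.1 Preliminaries

Divide every coordinate of every bid by its own independent exponential random variable of mean one, and call the result a *score*.

Suppose a coordinate has bid $b$, and the other bids for the same item total $D$. Its score is positive and strictly largest with probability $b/(b+D)$. Given the bids, these events are independent across items.

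Let $\tau_j$ be the largest sample score for item $j$. An arriving buyer receives every remaining item $j$ on which her real score strictly exceeds $\tau_j$.

### 3.2 Proof of Theorem 2

Run Algorithm 1 with $k=6$. Let $G_t$ be the set of items on which $t$ is the only buyer whose real score exceeds the threshold. Buyer $t$ receives $G_t$ under every order.

Define $\tilde G_t$ in the same way after exchanging the real and sample data of all the other buyers. Let $W_t$ be the set of items on which the real score of $t$ strictly exceeds every other score, including her own sample score.

Take $j\in W_t$. Among the other buyers, either the largest sample score for $j$ is at least the largest real score, or this holds after the exchange. In the first case $j\in G_t$, and in the second $j\in\tilde G_t$. Thus $W_t\subseteq G_t\cup\tilde G_t$. Symmetry and subadditivity give

$$\mathbb E\,X_t(G_t)\ge\frac12\,\mathbb E\,X_t(W_t)=\frac12\,\mathbb E\,\bar X_t\Big(\frac{b_t}{b_t+D_t}\Big),\qquad D_t=b'_t+\sum_{u\ne t}(b_u+b'_u).$$

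Apply Lemma 3 once to the real bids and once to the sample bids. Since also $\mathbb E\,b'_t(S_t)\le\mathbb E\,b_t([m])$, we obtain

$$\sum_t\mathbb E\,D_t(S_t)\le(2+2+1)\sum_t\mathbb E\,b_t([m]).$$

Lemma 1 with $k=6$ supplies a credit of exactly this size. For $\epsilon\le\frac16$, the welfare is therefore at least $\frac\rho2(\frac16-\epsilon)\,\mathrm{OPT}$. ∎

## 4 Impossibility of blind rounding from few samples

*Proof of Theorem 3.* For part (b), draw bids for the sampled and real pairs using Lemma 1 with $k=2$, and allocate as in Section 2.2. The rule gives positive share to an item only if the real bid for it is positive, so $T_t\subseteq S_t$. Independence gives

$$\sum_{t\ne u}\mathbb E[b_{uj}\mathbf 1\{j\in S_t\}]\le\mathbb E\,b_{uj}.$$

The credits again cancel the charges, and the ratio is $\frac12(\frac12-\epsilon)$.

We turn to part (a).

**The instances.** Set

$$k=\lceil2/\epsilon\rceil,\qquad r=2k(s+1),\qquad d=r(s+1)+1.$$

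Fix a prime $q\ge nd$. The integer $\ell$ will be taken large.

A *point* is a triple $(t,a,y)\in[n]\times\mathbb F_q\times\mathbb F_q^\ell$. An *item* is a tuple $g=(g_1,\dots,g_n)$ of polynomials over $\mathbb F_q$ in $\ell+1$ variables, each of total degree at most $r$. We say that $g$ *contains* $(t,a,y)$ if $g_t(a,y)=a^d$. The bundle of a point is the set of items containing it.

For a uniformly random item, each point is contained with probability $1/q$. By interpolation, these events are independent for any set of points with at most $r$ per buyer.

An instance is specified by curves $\theta=(P_1,\dots,P_n)$, where $P_t:\mathbb F_q\to\mathbb F_q^\ell$ has coordinate polynomials of degree at most $s+1$. Buyer $t$ draws $a$ uniformly and requests the bundle of $(t,a,P_t(a))$.

For every item, $g_t(a,P_t(a))-a^d$ is a nonzero polynomial of degree $d$ in $a$. So $\sum_t\Pr(g\in S_t)\le nd/q\le1$, and every $\theta$ gives a valid instance. We choose $\theta$ uniformly at random.

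Fix an $\alpha$-competitive blind scheme, viewed as a mixture of deterministic schemes. A *run* $\omega$ records the deterministic scheme and all $n(s+1)$ sampled and real points. It determines disjoint sets $T_1(\omega),\dots,T_n(\omega)$.

Let $\pi_\omega$ be the uniform distribution on the items that contain every point of $\omega$, and put

$$c_t=\mathbb E\,\pi_\omega(T_t(\omega)).$$

Disjointness gives $\sum_tc_t\le1$. We will show that every $c_t$ is nearly at least $\alpha$.

**The scheme admits small covers.** Fix $\theta$, a buyer $t$ and her real point, whose bundle is $S$. Consider the linear program that minimizes $\mathbb E\,w(T_t)$ over functions $w:2^S\to\mathbb R_{\ge0}$, subject to

$$\sum_iw(T^i)\ge1\quad\text{for every list of at most $k$ sets $T^i$ that cover } S.$$

Given an optimal $w$, let $f(T)$ be the minimum of $\sum_i\big(w(T^i)+\frac1k\big)$ over lists of any length that cover $T\cap S$. Then $f$ is a valuation, $f(S)\ge1$, and $f(T)\le w(T)+\frac1k$ for $T\subseteq S$.

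Give valuation $f$ to this buyer at this point, and use the zero valuation in all other cases. The scheme is blind, so its behavior does not change. Its guarantee shows that the program has value at least $\alpha-\frac1k$.

By duality, there is a measure of mass at least $\alpha-\frac1k$ on covers of size at most $k$ whose marginals sum to at most the law of $T_t$. For each set in a cover, draw a run conditioned on producing that set. Then average over the real point and $\theta$.

We obtain a measure $\kappa_t$ on tuples $(\theta,\omega^1,\dots,\omega^h)$, with $h\le k$, that has three properties:

1. Its total mass is at least $\alpha-\frac1k$.
2. The runs in a tuple share the real point of $t$, and the sets $T_t(\omega^i)$ cover its bundle.
3. Summed over $i$, the marginals of $(\theta,\omega^i)$ are at most the true law of $(\theta,\omega)$.

**Planting an item.** For each tuple, choose a uniform item containing all the points of all its runs. By property 2, at least one of the runs gives this item to $t$.

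Consider one of the runs, $\omega$, and let $F$ be the set of points of the other runs that do not occur in $\omega$. The planted item has density

$$\chi_F(g)=q^{|F|}\,\mathbf 1\{g\text{ contains all of }F\}$$

with respect to $\pi_\omega$.

Sum the marginals of $(\omega,F)$ over the positions in the tuple. By property 3, the result has the form $\Pr(\omega)\lambda_\omega(F)$, where $\lambda_\omega$ has mass at most one. Set $H_\omega=\sum_F\lambda_\omega(F)(\chi_F-1)$. Then

$$\alpha-\frac1k\le\mathbb E\sum_F\lambda_\omega(F)\int_{T_t(\omega)}\chi_F\,d\pi_\omega\le c_t+\mathbb E\,\|H_\omega\|_{L^2(\pi_\omega)}.\tag{3}$$

The sets $F$, $F'$ and the points of $\omega$ together have at most $r$ points per buyer. Independence therefore gives

$$\|H_\omega\|_{L^2(\pi_\omega)}^2=\sum_{F,F'}\lambda_\omega(F)\lambda_\omega(F')\big(q^{|F\cap F'|}-1\big).$$

A run reveals at most $s+1$ values of each curve, and each coordinate polynomial has $s+2$ uniform coefficients. So, given $\omega$, any fixed point not in $\omega$ lies on its buyer's curve with probability at most $q^{-\ell}$. All points of $F$ lie on the curves. By property 3, the sets $F$ containing any fixed point thus have $\lambda_\omega$-mass at most $q^{-\ell}$.

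Every $F$ has size at most $R=nk(s+1)$. Only intersecting pairs contribute to the sum above, so

$$\|H_\omega\|_{L^2(\pi_\omega)}^2\le R\,q^{R-\ell}.$$

Neither $R$ nor $q$ depends on $\ell$. Choose $\ell$ so that this bound is less than $(\epsilon/2)^2$. Averaging (3) over $t$ gives $\alpha<\frac1n+\epsilon$. ∎

## A Omitted Proofs

### A.1 Proof of Lemma 1

Let $V=v(S)$. If $V=0$, take $b=0$. Otherwise put $\eta=\epsilon V/|S|$.

Consider the zero-sum game in which we choose $b\in[0,V+\eta]^S$, an opponent chooses $D\in[\eta,V+\eta]^S$, and our payoff is

$$\bar v\Big(\frac b{b+D}\Big)-(k-1)\,b(S)+D(S).$$

A zero-sum game with compact metric strategy spaces and continuous payoff has a value and optimal mixed strategies [Gli52]. We show that this value is at least $V/k$.

Given any mixed strategy of the opponent, draw $D^1,\dots,D^k$ from it independently. For $j\in S$, define

$$b^i_j=\Big(\sum_{l\ne i}\frac1{D^l_j}\Big)^{-1},\qquad\text{so that}\qquad\frac{b^i_j}{b^i_j+D^i_j}=\frac{1/D^i_j}{\sum_l1/D^l_j}.$$

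These $k$ shares sum to one for every $j\in S$. By (1) and symmetry,

$$\mathbb E\,\bar v\Big(\frac{b^1}{b^1+D^1}\Big)\ge\frac Vk.$$

Also, $(k-1)b^1_j$ is the harmonic mean of $D^2_j,\dots,D^k_j$, and so is at most their arithmetic mean. Hence $(k-1)\,\mathbb E\,b^1(S)\le\mathbb E\,D^1(S)$. Since $b^1$ is independent of $D^1$, it is a response with expected payoff at least $V/k$.

Let $b$ be an optimal mixed strategy, extended by zero outside $S$, and take any $D\ge0$.

If $D_j\le V$ for all $j\in S$, apply the guarantee of $b$ against the vector $(D_j+\eta)_{j\in S}$. The claim follows from monotonicity of $\bar v$ and $\eta|S|=\epsilon V$.

Otherwise $D(S)>V$. The guarantee against the constant vector $\eta$, together with $\bar v(b/(b+\eta))\le V$, gives

$$\Big(\frac1k-\epsilon\Big)V+(k-1)\,\mathbb E\,b(S)\le V.$$

So the right side of the claimed inequality is negative, and the inequality holds. ∎

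### A.2 Proof of Lemma 2

Let $A_t$ be the random sum obtained by choosing one of $b_u,b'_u$ uniformly and independently for each $u\le t$, with $A_0=0$. For $F,c\ge0$, define

$$L_t(F)=\mathbb E\,\frac{A_t}{A_t+F},\qquad\gamma_t(c,F)=\mathbb E\,\frac c{A_{t-1}+c+F}.$$

Neither function changes when real and sample bids are exchanged. Both take values in $[0,1]$ and are nonincreasing in $F$, and $L_t$ is convex. Conditioning on the choice for $t$ gives

$$L_t(F)=\frac12\sum_{c\in(b_t,\,b'_t)}\big[L_{t-1}(F+c)+\gamma_t(c,F)\big],\tag{4}$$

where the sum always has two terms.

**The rule.** Write $h_t=\max(b_t,b'_t)$ and

$$\Delta_t(F)=L_{t-1}(F+b'_t)-L_{t-1}(F+h_t).$$

Maintain a function $a_t$, starting from $a_0=0$, by

$$a_t(F)=a_{t-1}(F+h_t)+\frac12\big[\gamma_t(b_t,F)+\Delta_t(F)\big].\tag{5}$$

Let $F_t=\sum_{u>t}b'_u$ be the total sample bid of the buyers still to come. The share of buyer $t$ is

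$$x_t=a_t(F_t)-a_{t-1}(F_{t-1}).$$

All of these quantities are available when $t$ arrives.

**Two invariants.** Since $L_{t-1}$ is convex and nonincreasing, $\Delta_t$ is nonnegative and nonincreasing. By (5) and induction, so is $a_t$.

Let $\tilde a_t$ be the function obtained when the first $t$ pairs of bids are all exchanged. We claim that

$$a_t+\tilde a_t=L_t.\tag{6}$$

This is clear for $t=0$. For the inductive step, add (5) to its exchanged version. The terms $a_{t-1}(F+h_t)$ and $\tilde a_{t-1}(F+h_t)$ sum to $L_{t-1}(F+h_t)$. This cancels the two negative terms coming from $\Delta_t$ and its exchanged version. What remains is the right side of (4).

**Feasibility.** Since $F_{t-1}=F_t+b'_t$, we have

$$x_t=\frac12\big[\gamma_t(b_t,F_t)+\Delta_t(F_t)\big]-\big[a_{t-1}(F_t+b'_t)-a_{t-1}(F_t+h_t)\big].\tag{7}$$

Both $a_{t-1}$ and $\tilde a_{t-1}$ are nonincreasing. By (6), the last bracket therefore lies in $[0,\Delta_t(F_t)]$. So $x_t\ge0$ provided that $\Delta_t(F_t)\le\gamma_t(b_t,F_t)$.

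If $b_t\le b'_t$, then $\Delta_t=0$.If $b_t>b'_t$, then for every $A>0$ and $F\ge0$,

$$\frac A{A+F+b'_t}-\frac A{A+F+b_t}=\frac A{A+F+b'_t}\cdot\frac{b_t-b'_t}{A+F+b_t}\le\frac{b_t}{A+F+b_t}.$$

For $A=0$ the left side vanishes. Averaging over $A=A_{t-1}$ gives the required inequality.

The shares telescope, so $\sum_tx_t=a_n(0)\le L_n(0)\le1$. Note also that $b_t=0$ forces $x_t=0$, by (7).

**The guarantee.** Exchanging the bids before $t$ changes (7) only by replacing $a_{t-1}$ with $\tilde a_{t-1}$. By (6), the two resulting last brackets sum to $\Delta_t(F_t)$. Hence

$$x_t+\tilde x_t=\gamma_t(b_t,F_t).$$

This is at most one. By Jensen's inequality it is at least $b_t/(b_t+\mathbb E A_{t-1}+F_t)$, and $\mathbb E A_{t-1}+F_t=D_t$. ∎

### A.3 Proof of Lemma 3

For a market $Z$, let $O_t(Z)$ be the bundle of $t$ in the chosen optimal allocation. Absent buyers receive nothing.

**Value.** With three samples, the market used to evaluate $X_t$ has law $\prod_u\mathcal D_u$. Hence $\mathbb E\sum_tX_t(S_t)=\mathrm{OPT}$.

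With one sample, consider the *thinned market*. Each buyer is present independently with probability $\frac13$, with a valuation drawn from her distribution. Given that $t$ is active, the market used to evaluate $X_t$ has the law of the thinned market conditioned on the presence of $t$.

Buyer $t$ is also active with probability $\frac13$. So $\mathbb E\sum_tX_t(S_t)$ equals the expected optimum of the thinned market. This is at least $\frac13\mathrm{OPT}$, since we may restrict an optimal allocation of the full market to the buyers present.

**Competition.** If $u$ is inactive then $b_u=0$, so assume that she is active. Let $Z$ be the synthetic market used to evaluate $X_u$. Let $\mathcal E$ record that $u$ is active, together with $X_u$, $Z_{-u}$ and $b_u$. It suffices to show that

$$\sum_{t\ne u}\Pr(j\in S_t\mid\mathcal E)\le2.$$

Let $Z'$ be a fresh synthetic market from the same bank. Given $\mathcal E$, the data belonging to different buyers remain independent. This includes their activity, their valuations and their coordinates of $Z'$. For $t\ne u$, put

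$$p_t=\Pr\big(j\in O_t(v,Z'_{-t})\mid\mathcal E\big),$$

where $v\sim\mathcal D_t$ is a fresh draw.

*Three samples.* Here $\Pr(j\in S_t\mid\mathcal E)=p_t$. With probability $\frac12$, the market $Z'$ picks the bank sample of $t$ that $Z$ did not pick. That sample is a fresh draw given $\mathcal E$. Thus $\Pr(j\in O_t(Z')\mid\mathcal E)\ge p_t/2$.

*One sample.* If $t$ is present in $Z$, she is inactive and $S_t=\emptyset$. If she is absent from $Z$, there are two equally likely possibilities: she is active, or she has an unused sample in the bank. The first gives $\Pr(j\in S_t\mid\mathcal E)=p_t/2$. In the second, her sample is a fresh draw and enters $Z'$ with probability $\frac12$. Thus $\Pr(j\in O_t(Z')\mid\mathcal E)\ge p_t/4$.

In both models,

$$\Pr(j\in S_t\mid\mathcal E)\le2\Pr\big(j\in O_t(Z')\mid\mathcal E\big).$$

The bundles $O_t(Z')$ are disjoint, so summing over $t\ne u$ completes the proof. ∎
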